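\documentclass[letterpaper,10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:}\ }{\mbox{\,$\blacksquare$}\par\medskip}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\lv}{\mathbf{1}}
\newcommand{\Fc}{\mathcal{F}}

\begin{document}

\title{\huge Optimal Status Update with an Energy Harvesting Source: A Proof by Completing the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a sensor that is powered by Poisson energy arrivals and must decide online when to send status updates, so as to minimize the long-term average Age of Information (AoI). The main theorem of Wu, Yang and Wu states that, for a battery of size one, it is optimal to update as soon as energy is available and the AoI is at least $\tau_0\approx 0.9012$, and that the minimum average AoI equals $\tau_0$. We prove this in a few lines. After a square is completed, the accumulated AoI of any policy is bounded below, on every sample path, by $\tau_0T$ plus a zero-mean random walk, up to a constant. The threshold policy meets this bound up to one step of the walk, and the strong law of large numbers finishes the argument. The proof needs no reduction to renewal policies, Lagrangian, dynamic programming, or moment condition on the policy. The same identity leads to self-contained proofs of the two companion theorems on infinite and large batteries.
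\end{abstract}

\section{Introduction}
A monitor that follows a remote system through status updates is only as well informed as its latest update is recent. The Age of Information (AoI) \cite{Kaul} measures this by the time since that update was generated. If the sensor lives on harvested energy, it cannot update whenever it wishes, and it must weigh the benefit of evenly spaced updates against the risk of wasting energy at a full battery.

AoI minimization with an energy harvesting source was studied in \cite{Yates,BCU}. For Poisson arrivals and a unit battery, Bacinoglu and Uysal-Biyikoglu \cite{BU} found the best threshold policy and its average AoI $\tau_0$. Wu, Yang and Wu \cite{WYW} proved that this policy is optimal among online policies that satisfy a second moment condition, called uniform boundedness. Their proof first controls the inter-update interval that straddles the time horizon. It then averages the policy over sample paths and over time to produce a renewal policy, and finally solves a fractional program with a Lagrangian. Building on \cite{YWW}, they also treated infinite and large batteries. Arafa, Yang, Ulukus and Poor \cite{AYUP} extended the renewal and Lagrangian method to every finite battery. Bacinoglu, Sun, Uysal and Mutlu \cite{BSUM} proved threshold optimality for every finite battery without uniform boundedness, using optimal stopping and a vanishing discount argument.

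The same waiting rule appears in other models. Osuna and Newell \cite{ON} studied the holding of a vehicle with random trip times by dynamic programming. Sun et al.\ \cite{Sun} derived the rule for updates over a channel with random delay, through a reduction to stationary policies. The argument closest to ours is that of Tang et al.\ \cite{Tang}. They take the optimal policy from \cite{Sun}, and bound the loss of any causal policy by summing an inequality between the expected cost and the expected length of one cycle. Both \cite{Sun} and \cite{Tang} assume bounded waiting times, and define the average AoI as a limiting ratio of expectations over a fixed number of cycles.

In this paper, we give a direct proof of the unit battery theorem \cite[Theorems 3 and 4]{WYW}. Like earlier proofs, it subtracts $\tau_0$ times the length of a cycle from its cost, a device that goes back to Dinkelbach \cite{Dink}. The simplification is to compare policies \emph{before} taking any expectation. If an inter-update delay $X$ includes a wait $\Gamma$ for energy, then
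\begin{align*}
X^2-2\tau_0X\;\geq\;(\Gamma-\tau_0)_+^2-\tau_0^2,
\end{align*}
where $x_+=\max\{x,0\}$. Whatever the policy, the right-hand sides for successive cycles are independent and identically distributed (i.i.d.) with mean zero. Hence the ordinary strong law applies, and there is no need to make the policy stationary.

This proof is in Section~\ref{sec:unit} and Appendix~\ref{appx:main}, and it depends only on Section~\ref{sec:model}. Section~\ref{sec:large} recovers the other two theorems of \cite{WYW} without the results imported there from \cite{YWW}. The policies and their optimality are due to the works above; our contribution is the proofs.

\section{System Model and Problem Formulation}\label{sec:model}
We use the model of \cite{WYW}. Energy units arrive as a Poisson process of rate one, and $A(t)$ counts the arrivals in $(0,t]$. The battery holds at most $B$ units, where $B$ is a positive integer or $\infty$, and a unit that finds it full is lost. An update takes no time and costs one unit, which may be spent at the instant it arrives. There is an update at $S_0=0$, after which the battery is empty.

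Let $\Fc_t$ be the information of the sensor at time $t$. It contains the arrivals up to $t$, may contain private randomness, and is independent of the later increments of $A$. An \emph{online policy} is a sequence of stopping times $S_1\leq S_2\leq\cdots$, the update epochs, at each of which a unit is available. A policy may stop updating by setting $S_n=\infty$.

Let $X_i=S_i-S_{i-1}$ be the inter-update delays and $N(T)$ the number of updates in $(0,T]$. The AoI at time $T$ is $Y(T)=T-S_{N(T)}$. We write $N$ and $Y$ when $T$ is understood. The accumulated AoI is
\begin{align*}
R(T)=\int_0^TY(t)\,dt=\frac12\Big(\sum_{i=1}^{N}X_i^2+Y^2\Big),
\end{align*}
and the problem is to find an online policy that minimizes
\begin{align}\label{eqn:opt}
\limsup_{T\to\infty}\Eb[R(T)/T].
\end{align}

Since $X_1+\cdots+X_N+Y=T$, completing the square gives, for every constant $c$,
\begin{align}\label{eqn:square}
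2R(T)-2cT=\sum_{i=1}^{N}\big[(X_i-c)^2-c^2\big]+(Y-c)^2-c^2.
\end{align}
Since every update uses a harvested unit,
\begin{align}\label{eqn:count}
N(T)\leq A(T)=T+o(T)\quad\text{almost surely (a.s.)}.
\end{align}
We use memorylessness in the following standard form.

\begin{Lemma}\label{lemma:iid}
Let $\sigma_1,\sigma_2,\ldots$ be stopping times, and let $\xi_j$ be the wait from $\sigma_j$ to the first arrival strictly after it. If $\sigma_j=\infty$, let $\xi_j$ be a fresh independent $\exp(1)$ variable. If $\sigma_j+\xi_j\leq\sigma_{j+1}$ for all $j$, then the $\xi_j$ are i.i.d.\ $\exp(1)$.
\end{Lemma}
\begin{Proof}
On $\{\sigma_j<\infty\}$, the values $\xi_1,\ldots,\xi_{j-1}$ are known at time $\sigma_j$, and $\xi_j$ is $\exp(1)$ given $\Fc_{\sigma_j}$ by the strong Markov property. On $\{\sigma_j=\infty\}$, it is $\exp(1)$ and independent of them by construction.
\end{Proof}

\section{Status Updating with a Large Battery}\label{sec:large}
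With $c=1$, (\ref{eqn:square}) gives $2R(T)-T\geq T-N-1$. By (\ref{eqn:count}), every policy therefore satisfies
\begin{align}\label{eqn:half}
\liminf_{T\to\infty}R(T)/T\geq 1/2\quad\text{a.s.}
\end{align}
Two policies from \cite{YWW,WYW} approach this bound. Each schedules epochs $0=s_0<s_1<\cdots$. It updates at $s_n$ if the battery level $E(s_n^-)$ is positive, and \emph{skips} $s_n$ otherwise. By convention, $E(s_0^-)=1$.

\subsection{Infinite Battery}
\begin{Definition}[Best-effort Uniform Policy]
The scheduled epochs are $s_n=n$.
\end{Definition}

\begin{Theorem}\label{thm:infinite}
If $B=\infty$, the best-effort uniform policy achieves $R(T)/T\to1/2$ a.s., and is thus optimal.
\end{Theorem}
The proof is in Appendix~\ref{appx:infinite}. It rests on the fact that the number of skips is at most the largest shortfall of $A(t)$ below its mean.

\subsection{Finite Battery}
\begin{Definition}[Energy-aware Adaptive Policy]
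Fix $k>0$, and let $\beta=k(\log B)/B\in(0,1)$. The slot length $s_{n+1}-s_n$ is $1/(1-\beta)$, $1$ or $1/(1+\beta)$ according as $E(s_n^-)$ is below, equal to or above $B/2$.
\end{Definition}

\begin{Theorem}\label{thm:finite}
For fixed $k$ and $B\to\infty$, the adaptive policy satisfies, a.s.,
\begin{align*}
\limsup_{T\to\infty}\frac{R(T)}{T}=\frac12+O\left(\frac{\log B}{B^{k+1}}+\Big(\frac{\log B}{B}\Big)^2\right).
\end{align*}
\end{Theorem}
This implies \cite[Theorem 2]{WYW}, whose first error term is $2^{k+1}k(\log B)^2/B^{k+1}$. The proof, in Appendix~\ref{appx:finite}, bounds skips and lost energy together by one drift estimate. Exponential drift estimates are a standard tool \cite{Hajek}, and a similar two-rate battery control was analyzed in \cite{SK}.

\section{The Main Case: $B=1$}\label{sec:unit}
When $B=1$, every update empties the battery. Let $\Gamma_i$ be the wait from $S_{i-1}$ to the next arrival. Then $X_i\geq\Gamma_i$, and by Lemma~\ref{lemma:iid} with $\sigma_i=S_{i-1}$, the $\Gamma_i$ are i.i.d.\ $\exp(1)$ under every online policy.

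Let $\tau_0\approx0.9012$ be the unique positive root of $\tau^2=2e^{-\tau}$. Then
\begin{align}\label{eqn:mean}
\Eb\big[(\Gamma_i-\tau_0)_+^2\big]=\int_0^\infty x^2e^{-x-\tau_0}dx=2e^{-\tau_0}=\tau_0^2.
\end{align}
The point of $[\Gamma_i,\infty)$ nearest to $\tau_0$ is $\max\{\Gamma_i,\tau_0\}$. Therefore
\begin{align}\label{eqn:nearest}
(X_i-\tau_0)^2\geq(\Gamma_i-\tau_0)_+^2,
\end{align}
with equality if and only if $X_i=\max\{\Gamma_i,\tau_0\}$.

\begin{Definition}[Threshold Policy]
The sensor updates as soon as it has energy and the AoI is at least $\tau_0$. That is, $X_i=\max\{\Gamma_i,\tau_0\}$ for all $i$.
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $B=1$. Every online policy satisfies
\begin{align*}
\liminf_{T\to\infty}\frac{R(T)}{T}\geq\tau_0\ \text{a.s.},\qquad
\liminf_{T\to\infty}\Eb\left[\frac{R(T)}{T}\right]\geq\tau_0.
\end{align*}
Under the threshold policy, $R(T)/T\to\tau_0$ a.s.\ and $\Eb[R(T)/T]\to\tau_0$.
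\end{Theorem}

The proof, in Appendix~\ref{appx:main}, inserts (\ref{eqn:nearest}) into (\ref{eqn:square}). In the lower bound, the unfinished last interval enters only through the square $(Y-\tau_0)^2$, which is discarded. This is why no moment condition on the policy is needed.

The threshold policy is a \emph{renewal policy}, meaning that its delays $X_i$ are i.i.d., and each $X_i$ is a function of $\Gamma_i$ alone. So Theorem~\ref{thm:main} contains \cite[Theorem 3]{WYW}, which says that a policy of this kind does at least as well as any uniformly bounded policy. It also gives the optimal policy and value in \cite[Theorem 4]{WYW}. The case of equality in (\ref{eqn:nearest}) shows that there is no other optimal renewal policy.

\begin{Theorem}\label{thm:unique}
Let $B=1$. If a renewal policy minimizes (\ref{eqn:opt}), then $X_i=\max\{\Gamma_i,\tau_0\}$ a.s.\ for all $i$.
\end{Theorem}
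The proof is in Appendix~\ref{appx:unique}.

\section{Conclusions}
All three battery regimes of \cite{WYW} can be treated from the identity (\ref{eqn:square}), with $c=1$ for large batteries and $c=\tau_0$ for the unit battery. In the latter case the identity also explains why the threshold equals the minimum average AoI: the constant $c$ is both the rate subtracted on the left and the center of the squares on the right. The optimality of renewal policies, which was the longest step of the original proof, becomes a consequence of the theorem.

\appendix
\subsection{Proof of Theorem~\ref{thm:infinite}}\label{appx:infinite}
Let $D(T)$ be the number of skips in $(0,T]$. The next bound serves both policies of Section~\ref{sec:large}, with $\beta=0$ for the uniform one.

\begin{Lemma}\label{lemma:skips}
If $\beta\leq1/2$, then a.s.
\begin{align*}
2R(T)-T\leq T-N(T)+4\beta^2T+17D(T)+o(T).
\end{align*}
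\end{Lemma}
\begin{Proof}
By (\ref{eqn:square}) with $c=1$,
\begin{align*}
2R(T)-T=T-N-1+\sum_{i=1}^N(X_i-1)^2+(Y-1)^2.
\end{align*}
Every slot length is within $2\beta$ of $1$, and so is at most $2$. By (\ref{eqn:count}), the squares from intervals without a skip add up to at most $4\beta^2N+1\leq4\beta^2T+o(T)$.

Now let $\sigma_j$ be the first skip in the $j$-th inter-update interval that has one. The battery is empty at $\sigma_j$ and an update occurs before $\sigma_{j+1}$, so Lemma~\ref{lemma:iid} applies. This interval lies within $[\sigma_j-2,\sigma_j+\xi_j+2]$, so it contributes at most $(3+\xi_j)^2$, even if it is cut off at $T$. At most $D(T)=O(T)$ of the $\sigma_j$ lie in $(0,T]$. Since $\Eb[(3+\xi_j)^2]=17$, the strong law bounds their total contribution by $17D(T)+o(T)$.
\end{Proof}

Let $B=\infty$. If $D(T)>0$, let $m\leq T$ be the last skip. No energy is lost and the battery is empty at $m$, so $A(m)=N(m)=m-D(T)$. Hence
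\begin{align*}
D(T)\leq\sup_{t\leq T}|t-A(t)|=o(T)\quad\text{a.s.}
\end{align*}
Also $T-N(T)\leq D(T)+1$. Lemma~\ref{lemma:skips} and (\ref{eqn:half}) now give $R(T)/T\to1/2$ a.s. \hfill$\blacksquare$

\smallskip
\emph{Remark.} The bounds of Section~\ref{sec:large} also hold for the criterion (\ref{eqn:opt}). For (\ref{eqn:half}), use Fatou's lemma. For the two policies with $\beta\leq1/2$, every arrival is followed by an update within two time units, so $\Pb[Y(t)>x+2]\leq e^{-x}$. Thus $R(T)/T$ is bounded in $L^2$, and is uniformly integrable.

\subsection{Proof of Theorem~\ref{thm:finite}}\label{appx:finite}
Take $B\geq3$ so large that $\beta\leq1/2$. Let $Q_n=\max\{E(s_n^-),1\}$, so that $Q_n-1$ units remain after $s_n$. The slot length $d_n=s_{n+1}-s_n$ is determined by the sign of $Q_n-B/2$. Define
\begin{align*}
\tilde Q_{n+1}=Q_n-1+A(s_{n+1})-A(s_n).
\end{align*}
Then $Q_n$ is the point of $[1,B]$ nearest to $\tilde Q_n$. The distance $C_n=|\tilde Q_n-Q_n|$ is $1$ if $s_n$ is skipped, and otherwise it is the number of units lost in $(s_{n-1},s_n]$.

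Put $u=\log(1+2\beta)\leq2\beta$ and $V(x)=\cosh(u(x-B/2))$. For $v=\pm u$, the Poisson moment generating function gives
\begin{align*}
\psi_n(v)&:=\log\Eb\big[e^{v(\tilde Q_{n+1}-Q_n)}\mid\Fc_{s_n}\big]\\
&\phantom{:}=d_n(e^v-1)-v=O(\beta^2),
\end{align*}
because $|d_n-1|\leq2\beta$. Moreover,
\begin{align*}
\frac{e^u-1}{u}\leq\frac{1+e^u}{2}=1+\beta,\quad
\frac{1-e^{-u}}{u}\geq1-\frac u2\geq1-\beta.
\end{align*}
So $\psi_n(u)\leq0$ if $Q_n>B/2$, and $\psi_n(-u)\leq0$ if $Q_n<B/2$. Thus, of the two exponentials $e^{\pm u(Q_n-B/2)}$, one that exceeds $1$ does not grow in conditional mean, and one that is at most $1$ grows by at most $O(\beta^2)$. For an absolute constant $K$, we obtain
\begin{align}\label{eqn:drift}
\Eb\big[V(\tilde Q_{n+1})-V(Q_n)\mid\Fc_{s_n}\big]\leq K\beta^2.
\end{align}

By convexity, $V(\tilde Q_j)-V(Q_j)\geq\kappa C_j$, where $\kappa=u\sinh(u(B/2-1))$. Summing over $j$, we have a.s.
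\begin{align*}
\kappa\sum_{j=1}^nC_j&\leq V(Q_0)+\sum_{j=1}^n\big[V(\tilde Q_j)-V(Q_{j-1})\big]\\
&\leq K\beta^2n+o(n).
\end{align*}
The last step uses (\ref{eqn:drift}) and the fact that a sum of $n$ martingale differences with bounded variances is $o(n)$ a.s. The variances are bounded for fixed $B$, since $Q_n\leq B$ and $d_n\leq2$.

As $B\to\infty$, we have $u=2\beta+O(\beta^2)$ and $u(B/2-1)=k\log B+o(1)$, so $\kappa\sim\beta B^k$. Let $L(T)$ be the number of units lost by time $T$. The first $\lceil3T/2\rceil$ slots cover $(0,T]$, so
\begin{align*}
\limsup_{T\to\infty}\frac{D(T)+L(T)}{T}\leq\frac{3K\beta^2}{2\kappa}=O(\beta B^{-k})\quad\text{a.s.}
\end{align*}
Finally, $A(T)\leq N(T)+L(T)+B$ gives $T-N(T)\leq L(T)+o(T)$. By Lemma~\ref{lemma:skips} and (\ref{eqn:half}), the gap to $1/2$ is $O(\beta B^{-k}+\beta^2)$, as claimed. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}\label{appx:main}
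Let $Z_i=(\Gamma_i-\tau_0)_+^2-\tau_0^2$ and $W_n=Z_1+\cdots+Z_n$. The $Z_i$ are i.i.d., with mean zero by (\ref{eqn:mean}), so $W_n=o(n)$ a.s. By (\ref{eqn:count}), both $W_N$ and $W_{N+1}$ are then $o(T)$ a.s.

\subsubsection{An arbitrary policy}
By (\ref{eqn:square}) with $c=\tau_0$ and (\ref{eqn:nearest}),
\begin{align*}
2R(T)-2\tau_0T\geq W_N-\tau_0^2.
\end{align*}
Hence $\liminf R(T)/T\geq\tau_0$ a.s. Since $R(T)\geq0$, Fatou's lemma gives $\liminf\Eb[R(T)/T]\geq\tau_0$.

\subsubsection{The threshold policy}
Now (\ref{eqn:nearest}) is an equality. Also $0\leq Y\leq\max\{\Gamma_{N+1},\tau_0\}$, so $(Y-\tau_0)^2\leq\tau_0^2+(\Gamma_{N+1}-\tau_0)_+^2$. Thus (\ref{eqn:square}) gives
\begin{align*}
2R(T)-2\tau_0T\leq W_{N+1}+\tau_0^2,
\end{align*}
and $R(T)/T\to\tau_0$ a.s. Since every $X_i\geq\tau_0$,
\begin{align*}
W_{N+1}=\sum_{1\leq i\leq T/\tau_0+1}Z_i\,\lv\{S_{i-1}\leq T\}.
\end{align*}
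Each term has mean zero, because $S_{i-1}$ is a function of $\Gamma_1,\ldots,\Gamma_{i-1}$. Hence $\Eb[R(T)]\leq\tau_0T+\tau_0^2/2$, and $\Eb[R(T)/T]\to\tau_0$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:unique}}\label{appx:unique}
Consider an optimal renewal policy, and let $\mu=\Eb[X_i]$, so that $N/T\to1/\mu$ a.s. If $\mu=\infty$, then (\ref{eqn:square}) with $c=1$ gives $\liminf R(T)/T\geq1>\tau_0$ a.s., which contradicts optimality by Fatou's lemma. So $\mu<\infty$. Let $\delta=\Eb[(X_i-\tau_0)^2]-\tau_0^2$, which lies in $[0,\infty]$ by (\ref{eqn:mean}) and (\ref{eqn:nearest}). By (\ref{eqn:square}) with $c=\tau_0$ and the strong law,
\begin{align*}
\liminf_{T\to\infty}R(T)/T\geq\tau_0+\delta/(2\mu)\quad\text{a.s.}
\end{align*}
Fatou's lemma now forces $\delta=0$. The two sides of (\ref{eqn:nearest}) therefore have the same finite mean, so they agree a.s., and $X_i=\max\{\Gamma_i,\tau_0\}$ a.s. \hfill$\blacksquare$

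\begin{thebibliography}{99}
\bibitem{Kaul} S.~Kaul, R.~Yates, and M.~Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012, pp.~2731--2735.

\bibitem{Yates} R.~D. Yates, ``Lazy is timely: Status updates by an energy harvesting source,'' in \emph{Proc. IEEE ISIT}, 2015, pp.~3008--3012.

\bibitem{BCU} B.~T. Bacinoglu, E.~T. Ceran, and E.~Uysal-Biyikoglu, ``Age of information under energy replenishment constraints,'' in \emph{Proc. ITA Workshop}, 2015, pp.~25--31.

\bibitem{BU} B.~T. Bacinoglu and E.~Uysal-Biyikoglu, ``Scheduling status updates to minimize age of information with an energy harvesting sensor,'' in \emph{Proc. IEEE ISIT}, 2017; arXiv:1701.08354.

\bibitem{WYW} X.~Wu, J.~Yang, and J.~Wu, ``Optimal status update for age of information minimization with an energy harvesting source,'' arXiv:1706.05773, 2017.

\bibitem{YWW} J.~Yang, X.~Wu, and J.~Wu, ``Optimal online sensing scheduling for energy harvesting sensors with infinite and finite batteries,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~34, no.~5, 2016.

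\bibitem{AYUP} A.~Arafa, J.~Yang, S.~Ulukus, and H.~V. Poor, ``Age-minimal transmission for energy harvesting sensors with finite batteries: Online policies,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~1, 2020; arXiv:1806.07271.

\bibitem{BSUM} B.~T. Bacinoglu, Y.~Sun, E.~Uysal, and V.~Mutlu, ``Optimal status updating with a finite-battery energy harvesting source,'' arXiv:1905.06679, 2019.

\bibitem{ON} E.~E. Osuna and G.~F. Newell, ``Control strategies for an idealized public transportation system,'' \emph{Transportation Science}, vol.~6, no.~1, pp.~52--72, 1972.

\bibitem{Sun} Y.~Sun, E.~Uysal-Biyikoglu, R.~D. Yates, C.~E. Koksal, and N.~B. Shroff, ``Update or wait: How to keep your data fresh,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~11, 2017; arXiv:1601.02284.

\bibitem{Tang} H.~Tang, Y.~Chen, J.~Wang, P.~Yang, and L.~Tassiulas, ``Age optimal sampling under unknown delay statistics,'' arXiv:2202.13367, 2022.

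\bibitem{Dink} W.~Dinkelbach, ``On nonlinear fractional programming,'' \emph{Management Science}, vol.~13, no.~7, pp.~492--498, 1967.

\bibitem{Hajek} B.~Hajek, ``Hitting-time and occupation-time bounds implied by drift analysis with applications,'' \emph{Adv. Appl. Probab.}, vol.~14, no.~3, pp.~502--525, 1982.

\bibitem{SK} R.~Srivastava and C.~E. Koksal, ``Basic performance limits and tradeoffs in energy harvesting sensor nodes with finite data and energy storage,'' \emph{IEEE/ACM Trans. Netw.}, vol.~21, no.~4, 2013; arXiv:1009.0569.
\end{thebibliography}

\end{document}
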